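\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}

\title{A ceiling on the $Z'$ mass in models for the LHCb anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider explanations of the $b\to s\ell^+\ell^-$ anomalies by any number of abelian $Z'$ bosons, with arbitrary charges and extra matter. The extra matter may be strongly coupled. We bound the $Z'$ mass from above by combining
(i) $B_s$ mixing,
(ii) unitarity of the vacuum polarisation, and
(iii) the requirement that the light fermions stay weakly coupled up to the Planck scale.
For $\Delta C_9^\mu=-1$ we find $M_{Z'}<4.4\TeV$, or $3.1\TeV$ if electrons share the shift. If the quark charges commute, $K^+\to\pi^+\nu\bar\nu$ prevents cancellations between several $Z'$ bosons from raising these values by more than 12\%. With arbitrary cancellations in $B_s$ mixing they become 19 and $16\TeV$.
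We also show that new Yukawa couplings cannot remove the obstruction: the known ``Planck-safe'' $Z'$ models reach the Planck scale only through a negative production cross section.
\end{abstract}

\maketitle

\section{Introduction}

Extra ${\rm U}(1)$ factors are among the simplest additions to the gauge group of the Standard Model (SM). If their charges depend on the family, the associated $Z'$ bosons mediate flavor-changing decays at tree level, and rare $B$ decays probe them up to tens of TeV.

These decays continue to disagree with SM predictions. LHCb finds a deviation of the coefficient $C_9$ above $4\sigma$~\cite{LHCb}, and global fits prefer a negative shift of order one~\cite{AGH}. The measured $R_{K^{(*)}}$ ratios are now compatible with unity~\cite{RK}, so electrons must share a good part of the shift. Hadronic effects remain a possible explanation~\cite{AGH,BIT}. The muon $g-2$ no longer shows a significant discrepancy~\cite{WP}, and we do not discuss it.

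Allanach, Queiroz, Strumia and Sun~\cite{AQSS} confronted a single $Z'$ with di-muon searches, $B_s$ mixing, precision data and perturbativity. They observed that, at one loop, the absence of a Landau pole below $M_{\rm Pl}$ requires $\Gamma_{Z'}/M_{Z'}\lesssim0.04$. Since $B_s$ mixing bounds $M_{Z'}/g_\mu$ from above~\cite{AS,DKL}, this disfavors a heavy $Z'$. Indeed, Bause et al.~\cite{Safe} found that a $5\TeV$ boson hits a one-loop Landau pole below about $10^{10}\TeV$.

Two ways out have since been proposed. Ref.~\cite{Safe} added singlet fermions with a large Yukawa coupling, and found two-loop trajectories that reach $M_{\rm Pl}$. Ref.~\cite{Tandem} added a second $Z'$ that cancels the first in meson mixing. A bound that needs neither one-loop running nor meson mixing comes from tree-level unitarity, and allows masses up to about $80\TeV$~\cite{DLN}.

Here we derive a mass bound that holds for any number of $Z'$ bosons and to all orders in the interactions of the extra matter. It is written in terms of measured Wilson coefficients, so no charge assignment is needed. The tool is spectral positivity~\cite{KL}, which is known to constrain the $\beta$ function of a single ${\rm U}(1)$~\cite{Kras,AbelAS}. We apply it channel by channel to the full kinetic matrix, and join it to the flavor data. We also show that the cancellation of Ref.~\cite{Tandem} is ineffective when the ${\rm U}(1)$ factors act on the three SM quark doublets alone.

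Lastly, we apply the bound to the four benchmarks of Ref.~\cite{Safe}, and find that none of them can be extrapolated to $M_{\rm Pl}$.

\section{$b\to s\ell^+\ell^-$ Anomaly in $Z'$ Models}

The anomalies are described by
\begin{equation}
{\cal L}\supset N\,(\bar s\gamma_\alpha P_Lb)\;\bar\ell\gamma^\alpha(\Delta C_9^\ell+\Delta C_{10}^\ell\gamma_5)\ell+{\rm h.c.},
\end{equation}
where $N=G_F\alpha V_{ts}^*V_{tb}/\sqrt2\pi$. We choose quark phases such that $N$ is real. With $\alpha=1/133$ and $|V_{ts}V_{tb}|=0.041$, one has $|N|=8.1\times10^{-4}\TeV^{-2}$.

We extend the SM by any number of broken ${\rm U}(1)$ factors, and by any matter and any hidden non-abelian group. After the kinetic and mass matrices are diagonalised, the bosons $Z'_a$ have masses $M_a\gg m_b$ and couplings
\begin{equation}
{\cal L}\supset Z'_{a\alpha}\Big[(g^a_{sb}\,\bar s\gamma^\alpha P_Lb+{\rm h.c.})+\sum_fg_f^a\,\bar f\gamma^\alpha f\Big].
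\end{equation}
Here $f$ runs over the chiral SM multiplets, each with $n_f$ Weyl components. The $g_f^a$ are real and include the effect of kinetic mixing. Other flavor-changing couplings are allowed. We define
\begin{gather}
c_f=\sum_a\frac{g^a_{sb}g^a_f}{M_a^2},\qquad A_s=\sum_a\frac{(g^a_{sb})^2}{M_a^2},\nonumber\\
\Omega=\sum_a\frac{(\re g^a_{sb})^2}{M_a^2}.\label{defs}
\end{gather}
We use tree-level matching and neglect the electro-weak running below the $Z'$ scale. Without $Z$--$Z'$ mixing, the lepton doublets and singlets have $c_f=-N(\Delta C_9^\ell\mp\Delta C_{10}^\ell)$ respectively. Summing over the electron and muon multiplets gives
\begin{gather}
\sum_fn_f(\re c_f)^2=N^2{\cal C}^2,\label{C}\\
{\cal C}^2\equiv\sum_{\ell=e,\mu}\big\{2[\re(\Delta C_9^\ell-\Delta C_{10}^\ell)]^2\nonumber\\
\qquad\qquad+[\re(\Delta C_9^\ell+\Delta C_{10}^\ell)]^2\big\}.\nonumber
\end{gather}
For real shifts of $C_9$ alone, ${\cal C}^2=3(\Delta C_9^e)^2+3(\Delta C_9^\mu)^2$.

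\subsection{Constraints}

We first bound $\Omega$ with meson mixing, and then bound the couplings with unitarity.

\subsubsection{$B_s$ mass difference}

If flavor violation is left-handed, the mixing amplitude is $M_{12}=M_{12}^{\rm SM}(1+h)$, with $h=A_s/A_0$ and
\begin{equation}
A_0=\frac{G_F^2M_W^2(V_{ts}^*V_{tb})^2S_0}{2\pi^2\eta}=1.9\times10^{-4}\TeV^{-2}.
\end{equation}
Here $S_0=2.31$ is the top box function, and $\eta\approx0.92$ is the QCD running from a few TeV to $m_t$.

The measured $\Delta M_s=17.766(6)\,{\rm ps}^{-1}$~\cite{HFLAV} and the prediction $18.23(63)\,{\rm ps}^{-1}$~\cite{ABLR} give $0.91<|1+h|<1.047$ at $2\sigma$. For the mixing phase we allow $|\arg(1+h)|<0.05$~\cite{HFLAV}. Therefore $\re h<0.047$, $|\im h|<0.053$ and $|h|<0.11$.

The quantity that we need is $\delta\equiv\Omega/A_0$. From $2(\re z)^2=|z|^2+\re z^2$ it follows that
\begin{equation}
2\Omega=\sum_a\frac{|g^a_{sb}|^2}{M_a^2}+\re A_s.\label{Om}
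\end{equation}
For one $Z'$, or for several with a common phase up to signs, the sum equals $|A_s|$. Then
\begin{equation}
\delta=\tfrac12(|h|+\re h)<0.06.\label{delta}
\end{equation}
A lower SM prediction, as obtained with a smaller $|V_{cb}|$, would weaken this limit. We therefore display the dependence on $\delta$ below.

\subsubsection{Several $Z'$ bosons and $K^+\to\pi^+\nu\bar\nu$}

Two bosons whose couplings differ by a phase of $90^\circ$ can cancel in $A_s$ while $\Omega$ stays large~\cite{Tandem}. We now limit this effect in the multi-$Z'$ version of the setup of Ref.~\cite{AQSS}. In it the quark doublets do not mix with heavy quarks, flavor violation is left-handed, and there is no $Z$--$Z'$ mixing. The rotation to the mass basis is arbitrary.

The Hermitian $3\times3$ matrices $g^a$ are then combinations of commuting charges, so they commute. Define the vectors $\beta_a=g^a_{sb}/M_a$ and $k_a=g^a_{sd}/M_a$. The $ss$ entry of $[g^a,g^c]=0$ reads
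\begin{equation}
\im(\beta_a\beta_c^*)=-\im(k_ak_c^*).\label{J}
\end{equation}
This expresses the equality of the areas of the unitarity triangles~\cite{Jarlskog} of the quark rotation. It ties a relative phase in $b\to s$ to one in $s\to d$.

Let $v_a=g^a_{L_\mu}/M_a$ be the couplings of the muon doublet. Then $v\cdot\beta$ is the coefficient of $b\to s\mu_L\bar\mu_L$, and $v\cdot k$ is that of $s\to d\nu_\mu\bar\nu_\mu$. Kaon mixing is governed by $A_K=k\cdot k$. Set $r=|v\cdot k|/|v\cdot\beta|$ and write
\begin{equation}
\beta=e^{i\phi}(p+iq),\qquad k=e^{i\phi'}(p'+iq'),
\end{equation}
with real vectors $p,q,p',q'$. Choose the phases so that $v\cdot q=v\cdot q'=0$, $v\cdot p>0$ and $v\cdot p'\ge0$.

Eq.~(\ref{J}) becomes $q\wedge p=-q'\wedge p'$. Contracting it with $v$ gives $q=-rq'$, and substituting back gives $q'\wedge(p'-rp)=0$. Suppose $q'\neq0$, since otherwise $q=0$ and Eq.~(\ref{q}) below is trivial. The part of $p'$ orthogonal to $q'$ is then $p'_\perp=rp_\perp$. Since $e^{-2i\phi'}A_K=(p'_\parallel+i|q'|)^2+p'^2_\perp$, we have
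\begin{equation}
|A_K|\ge q'^2-r^2p^2.
\end{equation}
Also $|A_s|\ge p^2-q^2$. Together these give $q^2\le r^2|A_K|+r^4(|A_s|+q^2)$, so that for $r<1$
\begin{equation}
q^2\le\frac{r^2|A_K|+r^4|A_s|}{1-r^4}.\label{q}
\end{equation}
The sum in Eq.~(\ref{Om}) is $p^2+q^2\le|A_s|+2q^2$. Hence, for any number of bosons,
\begin{equation}
\delta\le\frac{|h|+\re h}{2}+\frac{r^4|h|+r^2|A_K|/A_0}{1-r^4}.\label{tandem}
\end{equation}

NA62 measures ${\rm BR}(K^+\to\pi^+\nu\bar\nu)=9.6^{+1.9}_{-1.8}\times10^{-11}$~\cite{NA62}. The SM value $8.6\times10^{-11}$~\cite{BV} corresponds to a coefficient of modulus $1.32\times10^{-4}\TeV^{-2}$ for each neutrino flavor. The weakest limit arises when $\nu_\mu$ alone saturates the $2\sigma$ upper value, with destructive interference:
\begin{equation}
|v\cdot k|\le\Big(1+\sqrt{3\times13.4/8.6}\Big)\,1.32\times10^{-4}\TeV^{-2}.
\end{equation}
This means $r\le0.52/|\Delta C_9^\mu-\Delta C_{10}^\mu|$. For kaon mixing we take $|A_K|<4\times10^{-6}\TeV^{-2}$, about twice the limit of Ref.~\cite{INP}, to allow for long-distance effects. For $|\Delta C_9^\mu-\Delta C_{10}^\mu|\ge1$, Eq.~(\ref{tandem}) then gives
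\begin{equation}
\delta<0.075.\label{delta2}
\end{equation}
A useful cancellation thus needs ingredients beyond this setup, such as mixing with heavy quarks.

\subsubsection{Electro-weak precision data}

For equal vector couplings to electrons and muons, LEP requires $\sum_a(g^a_\ell)^2/M_a^2<4\pi/(16.3\TeV)^2$~\cite{LEP}, provided that the bosons are well above its energy. The Cauchy--Schwarz inequality gives $|\re\Delta C_9|<3.7\sqrt\delta$. This is the single-$Z'$ bound of Ref.~\cite{BDG}, which Eq.~(\ref{tandem}) extends to several bosons. It limits the size of the effect, but not the mass.

If the Higgs doublet couples to the $Z'_a$, then $Z$ exchange adds a term proportional to $z_f=T_3-Q\sin^2\theta_{\rm W}$ to each $c_f$. We need no precision data to control it. Take $\Delta C_{10}=0$ and let this term have any size. In each lepton family it can lower the left-hand side of Eq.~(\ref{C}) by at most the fraction
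\begin{equation}
\frac{(2z_L+z_R)^2}{3(2z_L^2+z_R^2)}=0.16,\label{Zmix}
\end{equation}
where $z_L=-0.269$ and $z_R=0.231$. At fixed $\Omega$, the mass bounds below then rise by at most 9\%.

\subsubsection{Perturbativity}\label{pert}

Consider all the abelian gauge fields together, hypercharge included, and neglect electro-weak breaking. We normalise the fields so that the charge vectors $q_f$ do not run. The inverse of the full transverse propagator $D$ at spacelike momentum is a real symmetric matrix,
\begin{equation}
D^{-1}(Q^2)=m^2+Q^2K(Q^2).
\end{equation}
Here $m^2$ is the mass matrix, and $K^{-1}$ is the matrix of squared effective gauge couplings. We write $X\succeq Y$ when $X-Y$ is positive semi-definite.

We make two assumptions.
\begin{enumerate}
\item[(a)] Up to a scale $\Lambda$ the theory is a unitary field theory, in which these fields remain abelian and have no Landau pole: $K(\Lambda^2)\succeq0$.
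\item[(b)] A set $\cal W$ of SM fermions, which includes the electron and muon multiplets, remains elementary and weakly coupled up to $\Lambda$.
\end{enumerate}
No assumption is made about the couplings of any other field.

Abelian field strengths are gauge invariant, so their two-point function has a positive spectral representation. Its inverse obeys the dispersion relation~\cite{KL}
\begin{multline}
K(Q^2)-K(\Lambda^2)=\\
\int_0^\infty\frac{ds\,R(s)}{24\pi^2}\left[\frac1{s+Q^2}-\frac1{s+\Lambda^2}\right].\label{disp}
\end{multline}
By the optical theorem, $R_{ab}\propto\sum_X\re[{\cal M}_a(X){\cal M}_b^*(X)]$, where ${\cal M}_a(X)$ is the amputated amplitude for the field $a$ to create the physical state $X$. Every term is a positive semi-definite matrix. This holds whether $X$ consists of weakly coupled particles, bound states or a strongly coupled continuum.

We may therefore discard all states except the fermion pairs of $\cal W$, with their accompanying radiation. By (b) their contribution is the Born term, so that for $s<\Lambda^2$
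\begin{equation}
R(s)\succeq\sum_{f\in\cal W}n_f\,q_fq_f^T.\label{R}
\end{equation}
For $Q<\Lambda$ the bracket in Eq.~(\ref{disp}) is positive, and its integral from $0$ to $\Lambda^2$ exceeds $\ln(\Lambda^2/2Q^2)$. Using (a),
\begin{gather}
K(Q^2)\succeq\kappa\sum_{f\in\cal W}n_f\,q_fq_f^T,\label{K}\\
\kappa=\frac{L}{12\pi^2},\qquad L=\ln\frac{\Lambda}{\sqrt2\,Q}.\nonumber
\end{gather}
We now go to the basis in which $K(Q^2)=1$ and $m^2$ is diagonal, and restrict to the massive fields. For every real vector $x$,
\begin{equation}
\kappa\sum_{f\in\cal W}n_f\Big(\sum_ax_ag_f^a\Big)^2\le\sum_ax_a^2.\label{master}
\end{equation}
When the couplings are matrices in family space, the square on the left is replaced by the trace of the squared matrix.

For one $Z'$, Eq.~(\ref{master}) says that the partial width into $\cal W$ is at most $\pi M_{Z'}/2L$. This has the form of the one-loop bound of Ref.~\cite{AQSS}. It now holds in the presence of arbitrary new interactions, and for every linear combination of bosons.

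The approximation in Eq.~(\ref{R}) is the use of the Born term. Any correction to it needs further vertices on the light fermion line, and so is small by (b). The two-loop gauge correction is a factor $1+3\sum g^2C_2(f)/16\pi^2$~\cite{MV}, which strengthens the bound. The electron and muon Yukawa couplings are negligible. The expansion is also self-consistent, because Eq.~(\ref{master}) implies $\sum_a(g_f^a)^2/16\pi^2\le3/(4n_fL)$, about 1\% for a doublet. If the Born term were reduced by a factor $\xi$, one would replace $L$ by $\xi L$. Unknown physics near $\Lambda$ shifts $L\approx35$ by an amount of order one.

\subsection{Combined analysis}

Let $M$ be the mass of the lightest boson with $\re g^a_{sb}\neq0$. In Eq.~(\ref{master}) choose
\begin{equation}
x_a=\frac{\re g^a_{sb}}{M_a^2}.
\end{equation}
With this choice the left-hand side is built from low-energy coefficients, since $\sum_ax_ag^a_f=\re c_f$. The right-hand side is at most $\Omega/M^2$. Keeping only the electron and muon multiplets, we obtain $\kappa N^2{\cal C}^2\le\Omega/M^2$, that is
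\begin{equation}
M^2\le M_*^2\equiv\frac{12\pi^2S_0}{\eta\,\alpha^2}\,\frac{\delta}{L\,{\cal C}^2}\,M_W^2.\label{ceiling}
\end{equation}
This is our main result. The number of bosons, their charges and the extra matter have dropped out. For $\Lambda=M_{\rm Pl}=1.22\times10^{16}\TeV$ and $Q\approx3\TeV$ one has $L=35.6$, and
\begin{equation}
M_*=\frac{7.6\TeV}{\cal C}\left(\frac{\delta}{0.06}\right)^{1/2}.
\end{equation}
Values are listed in Table~\ref{tab1}. Using Eq.~(\ref{delta2}) in place of Eq.~(\ref{delta}) raises them by 12\%.

The bound cannot be met by adding a light boson that plays no role in the anomaly. The same argument applies to any subset of the bosons, whose share of $\Omega$ is at most $\Omega$. The bosons heavier than $M'$ therefore supply at most a fraction $M_*/M'$ of $\cal C$.

\begin{table}[t]
\caption{Upper bounds on the $Z'$ mass for $\Lambda=M_{\rm Pl}$ and $\Delta C_{10}=0$. The bound $M_*$ uses $\delta=0.06$, while $M_{\rm abs}$ uses no meson-mixing data. For a single $Z'$ and this $\delta$, the last row slightly exceeds the LEP limit $|\Delta C_9|<0.9$.}
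\label{tab1}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\Delta C_9^\mu$&$\Delta C_9^e$&$M_*$ [TeV]&$M_{\rm abs}$ [TeV]\\\hline
$-1$&$0$&4.4&19\\
$-1$&$-0.5$&3.9&18\\
$-0.8$&$-0.8$&3.9&18\\
$-1$&$-1$&3.1&16
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip

The limit on $\delta$ can be evaded by mixing with heavy quarks, or by tuning right-handed couplings against left-handed ones~\cite{RH}. A ceiling survives in both cases. Include the quark doublets, with $n_f=6$, in $\cal W$. The $sb$ entry of the matrix $\sum_ax_ag^a$ has real part $\Omega$, so the trace of its square is at least $2\Omega^2$. Eq.~(\ref{master}) becomes
\begin{equation}
M^2\le\frac{\Omega}{\kappa\,(N^2{\cal C}^2+12\,\Omega^2)}.
\end{equation}
The right-hand side is largest at $\Omega=|N|{\cal C}/\sqrt{12}$. Whatever happens in $B_s$ mixing, we thus have
\begin{equation}
M\le M_{\rm abs}\equiv\big(4\sqrt3\,\kappa|N|{\cal C}\big)^{-1/2}=\frac{25\TeV}{\sqrt{\cal C}},\label{abs}
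\end{equation}
where we used $L=34$.

\medskip

The $M_a$ above are running masses, defined through $K(Q^2)$ at $Q\approx M$. Massless fermions contribute equally to $K(s)$ and to the real part of its timelike continuation. States of mass $\sqrt{s'}>\sqrt s$ contribute more to the latter, because $1/(s'-s)>1/(s'+s)$. If the $Z'$ is the lightest new state, its on-shell mass therefore does not exceed its running mass. Lighter weakly coupled states shift it by a relative amount of order $\Gamma_{Z'}/M_{Z'}$.

If there are light strongly coupled states, the $Z'$ need not be a well-defined resonance. We then bound the amplitude itself. Let $u$ be the vector of couplings $\re g_{sb}$, which has no hypercharge component, and let $y=D(Q^2)u$. Then $c_f(Q^2)\equiv q_f\cdot y$ is the vector-exchange amplitude for $bf\to sf$, and it reduces to $\re c_f$ at low energy. Set $w=y\cdot u=y^TD^{-1}y$. The Cauchy--Schwarz inequality gives $y^Tm^2y\ge w^2/\Omega$, so that
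\begin{equation}
Q^2\,y^TKy\le w-\frac{w^2}{\Omega}\le\frac\Omega4.
\end{equation}
Inserting Eq.~(\ref{K}) and summing over the electron and muon multiplets,
\begin{equation}
\sum_fn_f\,c_f(Q^2)^2\le N^2{\cal C}^2\,\frac{M_*^2}{4Q^2},
\end{equation}
with $L$ evaluated at $Q$. At $Q=M_*$ the root-mean-square amplitude must have fallen to half its contact value or less. New physics appears at that scale even if no peak does.

\medskip

Eq.~(\ref{ceiling}) is close to optimal. Equality holds for one $Z'$ whose running is due to electrons and muons alone, with a Landau pole at $\Lambda$. Anomaly cancellation requires more charged fermions. Take for example $L_\mu-L_\tau$, with the $sb$ coupling induced by vector-like quarks~\cite{AGPY}, and give these quarks and the symmetry-breaking scalar small charges. The left-hand side of Eq.~(\ref{master}) is then doubled, and one-loop running allows $M$ to approach $M_*/\sqrt2$.

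In a given model, enlarging $\cal W$ lowers the ceiling. The Plan B model gauges $3B_3-L_e-2L_\mu$~\cite{PlanB,AGH}. Its SM fermions have a sum of squared charges equal to 27, and the muon has charge $-2$. Without kinetic mixing, ${\cal C}^2$ is replaced by $27(\Delta C_9^\mu)^2/4$. For $\delta=0.06$ this gives $M<2.9\TeV/|\Delta C_9^\mu|$, whatever hidden sector is added. The estimated HL-LHC reach in this model is about $2.5\TeV$~\cite{ABB}.

The ceiling also limits the proposal of Ref.~\cite{AQSS} to dilute the di-muon signal with decays into dark matter. For one $Z'$, Eq.~(\ref{defs}) gives $g_f^2=(\re c_f)^2M^2/\Omega$. The width into the electron and muon multiplets is then $(\pi M/2L)(M/M_*)^2$. If the dark states are weakly coupled too, they can be added to $\cal W$, and the total width is at most $\pi M/2L$. The branching ratio into electrons, muons and their neutrinos is therefore at least $(M/M_*)^2$.

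\section{Models with Large Yukawa Couplings}

\subsection{Framework and position of the Landau pole}

The models of Ref.~\cite{Safe} have one extra ${\rm U}(1)$, with coupling $\alpha_4=g_4^2/16\pi^2$ and SM charges $F_f$. They add $N_\psi=3$ Dirac singlets $\psi$ of charge $F_\psi$, and a neutral matrix scalar $\Phi$, with interaction $y\,\bar\psi_L\Phi\psi_R$. The Yukawa coupling $\alpha_y=y^2/16\pi^2$ enters the two-loop $\beta$ function of $\alpha_4$ with a negative sign, and is used to postpone the Landau pole beyond $M_{\rm Pl}$.

The SM fermions do not take part in this interaction and are weakly coupled, so Sec.~\ref{pert} applies. Eq.~(\ref{master}) at the matching scale $\mu_0$ gives, for any $y$,
\begin{equation}
\ln\frac{\Lambda}{\sqrt2\,\mu_0}\le L_{\rm max}=\frac{3}{4\,\alpha_4(\mu_0)\sum_{\rm SM}n_fF_f^2}.\label{Lmax}
\end{equation}
Table~\ref{tab2} evaluates this for the four benchmarks. Reaching $M_{\rm Pl}$ requires $L_{\rm max}>35$, and all four fall short.

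The table identifies the $\overline{\rm MS}$ coupling with $1/K(\mu_0^2)$. The one-loop conversion multiplies $L_{\rm max}$ by $1+\frac{10}9\alpha_4\sum nF^2$, where the sum includes the new fermions, taken as massless. The entries become 10, 28, 17 and 21, and the conclusion is unchanged.

\begin{table}[t]
\caption{Eq.~(\ref{Lmax}) for the benchmarks of Ref.~\cite{Safe}. The couplings and charges are taken from its Sec.~III\,C and Table~3.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{ccccc}
&$\mu_0$ [TeV]&$\alpha_4(\mu_0)$&$\sum_{\rm SM}n_fF_f^2$&$L_{\rm max}$\\\hline
BM$_1$&5&0.0187&5.04&8.0\\
BM$_2$&5&0.00597&4.83&26\\
BM$_3$&5&0.0460&1.31&12\\
BM$_4$&3&0.0245&1.81&17
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Why the two-loop running fails}

At two loops, the contribution of the new sector to the $\beta$ function is proportional to its spectral density. The general formulae of Ref.~\cite{MV} give
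\begin{equation}
R_\psi=2N_\psi F_\psi^2\left[1+3F_\psi^2\alpha_4-\tfrac32N_\psi\alpha_y+\cdots\right].
\end{equation}
Up to a positive factor, $R_\psi$ is the cross section for a virtual $Z'$ to produce $\psi$ and $\Phi$ quanta.

Table~\ref{tab2} shows that the SM fermions alone drive $\alpha_4$ to a pole below $M_{\rm Pl}$. A trajectory that reaches $M_{\rm Pl}$ must therefore have $R_\psi<0$ over part of its range, which needs $\alpha_y>2/9$. There the correction exceeds the leading term, and the truncated cross section is negative. Higher orders must restore $R_\psi\ge0$, and with it the pole.

A hidden Yukawa coupling can thus reduce the contribution of the hidden fields, but cannot cancel that of the leptons. Weakly coupled non-abelian fixed points~\cite{BL} are not affected by this argument, since the gauge bosons there contribute with the opposite sign.

\subsection{Potential ultra-violet completions}

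A $Z'$ heavier than $M_*$ remains possible if assumption (a) or (b) fails below the Planck scale. Inverting Eq.~(\ref{ceiling}) shows where this must happen:
\begin{equation}
\Lambda\le\sqrt2\,M\exp\left[\frac{12\pi^2\,\Omega}{N^2{\cal C}^2M^2}\right].
\end{equation}
For $\Delta C_9^e=\Delta C_9^\mu=-1$ and $\delta=0.06$, this gives $\Lambda\lesssim6\times10^6\TeV$ at $M=5\TeV$, and $\Lambda\lesssim400\TeV$ at $M=10\TeV$. By that scale one of the following must occur:
\begin{enumerate}
\item The ${\rm U}(1)$ is embedded in a non-abelian group, as anticipated in Ref.~\cite{AQSS}.
\item Electrons or muons become composite or strongly coupled.
\item Local field theory ends, for example at a low quantum-gravity scale.
\end{enumerate}
Our bounds say nothing further about these cases. Gravitational corrections that set in above $M_{\rm Pl}$~\cite{Grav} come too late to raise the ceiling.

\section{Conclusions}

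We have shown that an abelian explanation of the $b\to s\ell^+\ell^-$ anomalies, with light leptons that stay weakly coupled up to the Planck scale, needs a $Z'$ lighter than $7.6\TeV/{\cal C}$ for the present limit from $B_s$ mixing. This is 3 to $4.4\TeV$ for shifts of $C_9$ of order one. The bound is derived at leading order in the couplings of the light fermions, and to all orders in those of any extra matter. Several bosons with commuting quark charges relax it by at most 12\% for $\Delta C_9^\mu=-1$. Arbitrary cancellations in $B_s$ mixing leave a ceiling of 16 to $19\TeV$.

The same inequality excludes the postponement of the Landau pole by hidden Yukawa couplings. If the anomalies are due to a $Z'$ above these ceilings, the abelian description or the weak coupling of the light fermions must end below the Planck scale.

\end{document}
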